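# A short proof that a cubic term restores small-time local controllability of the bilinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournissou proved that a cubic term can restore small-time local controllability of the one-dimensional bilinear Schrödinger equation, with controls small in $H^2_0$, despite a quadratic drift. We give a short, self-contained proof under weaker hypotheses. A non-resonant oscillating pulse moves the state in the direction lost by linearization. It disturbs the other modes so little that the ordinary implicit function theorem suffices to correct them.

## 1. Introduction

Let $A=-\partial_x^2$ on $(0,1)$ with Dirichlet conditions. Its eigenvalues are $\lambda_j=(j\pi)^2$ and its eigenfunctions are $\varphi_j=\sqrt2\sin(j\pi x)$, $j\ge1$. We consider
$$
i\partial_t\psi=A\psi-u(t)\mu(x)\psi, \tag{1}
$$
where $\mu$ and the control $u$ are real. Write $\langle f,g\rangle=\int_0^1f\bar g$, and let $\|\cdot\|$ be the $L^2(0,1)$ norm. The space $X_s=H^s_{(0)}=\operatorname{Dom}(A^{s/2})$ has the norm $\|f\|_s^2=\sum_j j^{2s}|\langle f,\varphi_j\rangle|^2$.

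Put $\mu_{qj}=\langle\mu\varphi_q,\varphi_j\rangle$ and $W=(\mu')^2$. For $K\ge2$ and $n=1,2,3$, define
$$
A_K^n=\sum_j\Big(\lambda_j-\frac{\lambda_1+\lambda_K}2\Big)(\lambda_j-\lambda_1)^{n-1}(\lambda_j-\lambda_K)^{n-1}\mu_{1j}\mu_{Kj},
$$
$$
C_K=-\sum_j(\lambda_j-\lambda_1)\mu_{1j}\langle W\varphi_K,\varphi_j\rangle-\sum_j(\lambda_j-\lambda_K)\mu_{Kj}\langle W\varphi_1,\varphi_j\rangle .
$$
Under the hypotheses below $\mu\varphi_q\in X_6$, by (4), so these series converge absolutely.

**Theorem.** *Let $\mu\in H^7((0,1);\mathbb R)$ satisfy $\mu'=\mu'''=0$ at $x=0$ and $x=1$. Suppose that, for some $K\ge2$,*
$$
\mu_{1K}=0,\qquad \inf_{j\ne K}j^7|\mu_{1j}|>0,\qquad A_K^1=A_K^2=0,\qquad C_K\neq0 .
$$
*Then for all $T,\eta>0$ there is $\delta>0$ with the following property. If $\psi_0,\psi_f\in X_{11}$ satisfy*
$$
\|\psi_0\|=\|\psi_f\|=1,\qquad \|\psi_0-\varphi_1\|_{11}<\delta,\qquad \|\psi_f-e^{-i\lambda_1T}\varphi_1\|_{11}<\delta,
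$$
*then some $u\in H^2_0((0,T);\mathbb R)$ with $\|u\|_{H^2}<\eta$ steers (1) from $\psi(0)=\psi_0$ to $\psi(T)=\psi_f$.*

### Previous results

Beauchard and Laurent [1] proved local exact controllability when the linearized system is controllable. When $\mu_{1K}=0$, the linearized system misses the direction $\varphi_K$, and quadratic terms can obstruct controllability in small time [7, 3, 5]. In particular, if $A^1_K=A^2_K=0$ and $A_K^3\ne0$, they do so for controls small in $H^3$ [5].

The main theorem of Bournissou [6] is the statement above with $\psi_0=\varphi_1$, under the additional assumptions $\mu\in H^{11}$ and $A_K^3\neq0$. She also shows that such $\mu$ exist. To my knowledge, hers is the only previous proof. The later positive results of Gherdaoui [9] and of Beauchard, Marbach and Perrin [2] use quadratic terms, respectively with two controls and with Neumann conditions.

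The proof in [6] has four main components:

1. third-order expansions of (1) and of an auxiliary system, with kernels given by series, and sharp remainder estimates;
2. nonlinear controllability in projection with simultaneous estimates in the six norms $H^{-3},\dots,H^2$, which is the subject of a separate paper [4];
3. estimates of the quadratic and cubic interactions between the first control and its correction;
4. an abstract theory of approximately reachable vectors, with a separate construction for the second real lost direction.

### What is new

The contribution is the proof. Component 1 is replaced by one scalar product of two explicit functions. Components 2 and 3 are not needed. Component 4 becomes a direct application of Brouwer's theorem on a disc. We use no result from [4, 5, 6]. Apart from textbook analysis, the only result quoted is the Ingham–Haraux theorem, stated in Section 2.

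The plan is as follows. We apply a pulse of amplitude $h^2$, frequency $1/h$ and fixed envelope $\chi$. Its $H^2$ norm is of order $\|\chi\|_{L^2}$.

* The pulse moves the lost coordinate by $h^{10}\big(\frac32iC_K\int\chi^3e^{i(\lambda_K-\lambda_1)t}dt+O(\int\chi^2)+O(h)\big)$. Since the $L^2$ norm does not control the $L^3$ norm, the cubic term can dominate while the control stays small (Sections 3 and 5).
* For non-resonant $h$, the whole state moves by only $O(h^{11/2})$ in $X_{11}$. This is the key observation, and it follows from taking finite differences in time (Section 4).
* The standard linear correction changes the lost coordinate by the square of this amount, $O(h^{11})$, which is negligible (Section 2).

Several ideas are borrowed. The scheme of a higher-order motion followed by a linear correction and a fixed point is that of [8, 6]. Section 2 is the linear theory of [1, 4], reproved for completeness. The gauge transformation in Section 3 comes from [7, 3], and the duality argument there is in the spirit of the variational principles of scattering theory [12]. Controls oscillating away from the eigenfrequencies are used at the quadratic order in [2]. Acting at two different times to obtain two real directions is classical; see [6, 2].

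## 2. The linear correction

Put $\Omega=A-\lambda_1$ and $\omega_j=\lambda_j-\lambda_1=\pi^2(j^2-1)$. After multiplying $\psi$ by $e^{i\lambda_1t}$, equation (1) becomes
$$
L\psi:=i\partial_t\psi-\Omega\psi+u\mu\psi=0. \tag{2}
$$
Its propagator is unitary on $L^2$, since $\mu$ is real and bounded.

Controls in $E=H^2_0((0,T);\mathbb R)$ are extended by zero to $\mathbb R$. Define the unitary operator $S(u)$ by
$$
\psi(t)=e^{-i\Omega t}S(u)\psi(0)\qquad(t\ge T).
$$
Then $S(0)=\mathrm{Id}$, and
$$
S(u+v)=S(v)S(u)\quad\text{if }\operatorname{supp}u\subset[0,T/2]\text{ and }\operatorname{supp}v\subset[T/2,T]. \tag{3}
$$

With $\zeta=e^{iAT}\psi_f$, the theorem asks us to solve $S(u)\psi_0=\zeta$ for all $L^2$-unit vectors $\psi_0,\zeta$ that are $\delta$-close to $\varphi_1$ in $X_{11}$. A solution for one $T$ is a solution for every larger $T$. We therefore assume $\omega_KT<\pi$, which implies $T<2/\pi<1$.

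If $f\in X_7$, Leibniz's rule and the boundary conditions on $\mu$ show that $\mu f$, $(\mu f)''$ and $(\mu f)^{(4)}$ vanish at $0$ and $1$. Hence
$$
f\mapsto\mu f\quad\text{is bounded from }X_7\text{ to }H^7\cap X_6. \tag{4}
$$

**Lemma 1.** *For some $\eta_0>0$, the map $S$ is bounded and smooth from $\{u\in E:\|u\|_{H^2}<\eta_0\}$ to $\mathcal L(X_{11})$. The operator $\Lambda v:=(S'(0)v)\varphi_1$ satisfies*
$$
\langle\Lambda v,\varphi_j\rangle=i\mu_{1j}\int_0^Tv(t)e^{i\omega_jt}\,dt. \tag{5}
$$

*Proof.* Let $Z_k=C^k([0,T];X_7)$ and
$$
G_vf(t)=i\int_0^te^{-i\Omega(t-s)}v(s)\mu f(s)\,ds .
$$
For $g\in H^7\cap X_6$, integration by parts gives
$$
(j\pi)^7\langle g,\varphi_j\rangle=\sqrt2\big((-1)^jg^{(6)}(1)-g^{(6)}(0)\big)-\langle g^{(7)},\sqrt2\cos(j\pi x)\rangle .
$$
Apply this to $g=\mu f(s)$. For the boundary terms, use Bessel's inequality for the functions $e^{i\omega_js}$, which are orthogonal on $(0,2/\pi)$. For the last term, use Minkowski's inequality and Bessel's inequality for the cosines. For every interval $J\subset[0,T]$, this yields
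$$
\Big\|\int_Je^{i\Omega s}v(s)\mu f(s)\,ds\Big\|_7\le C\|v\|_{L^2(J)}\|f\|_{Z_0}.
$$
Thus $(v,f)\mapsto G_vf$ is a bounded bilinear map $L^2\times Z_0\to Z_0$.

If $v\in H^1$, $v(0)=0$ and $f\in Z_1$, the substitution $s\mapsto t-s$ gives $\partial_tG_vf=G_{v'}f+G_v\partial_tf$. This holds first in $L^2$, and then in $X_7$ because the right side belongs to $Z_0$. Applying it twice shows that $G$ is bounded $E\times Z_2\to Z_2$. For small $u$, the solution operator
$$
\psi_0\longmapsto\psi=(\mathrm{Id}-G_u)^{-1}(e^{-i\Omega t}\psi_0)
$$
is therefore a convergent power series in $u$, with values in $\mathcal L(X_{11},Z_2)$.

Since $u(T)=u'(T)=0$, equation (2) gives $\langle\partial_t^2\psi(T),\varphi_j\rangle=-\omega_j^2\langle\psi(T),\varphi_j\rangle$. So
$$
\psi(T)=(1+\Omega^2)^{-1}(\psi-\partial_t^2\psi)(T),
$$
and the right side is a bounded linear map from $Z_2$ to $X_{11}$. This proves the first assertion. The linear term of the series gives $\Lambda v=e^{i\Omega T}(G_v\varphi_1)(T)$, which is (5). ∎

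We use the following classical result [11, 10].

**Ingham–Haraux theorem.** *Let $(\nu_n)_{n\in\mathbb Z}$ be a strictly increasing real sequence with $\nu_{n+1}-\nu_n\to\infty$ as $|n|\to\infty$. For every bounded interval $J$ of positive length, the map $w\mapsto\big(\int_Jw(t)e^{i\nu_nt}dt\big)_n$ sends $L^2(J;\mathbb C)$ onto $\ell^2(\mathbb Z)$.*

Let $E_+=H^2_0((T/2,T);\mathbb R)\subset E$. Define a real-linear projection and its range by
$$
Pf=f-\langle f,\varphi_K\rangle\varphi_K-\big(\operatorname{Re}\langle f,\varphi_1\rangle\big)\varphi_1,\qquad Y=PX_{11}.
$$

**Lemma 2.** *There is a continuous map $(\xi,\zeta)\mapsto v(\xi,\zeta)\in E_+$, defined near $(\varphi_1,\varphi_1)$ in $X_{11}\times X_{11}$, such that*
$$
PS(v)\xi=P\zeta,\qquad\|v\|_{H^2}\le Cd,\qquad|\langle S(v)\xi-\xi,\varphi_K\rangle|\le Cd^2,
$$
*where $d=\|\xi-\varphi_1\|_{11}+\|\zeta-\varphi_1\|_{11}$.*

*Proof.* By (5), $\Lambda$ maps $E_+$ into $Y$. We first show that it is onto.

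Given $\theta\in Y$, put $m_j=\langle\theta,\varphi_j\rangle/(i\mu_{1j})$ for $j\ne K$, and $m_K=0$. Then $m_1$ is real, and $(j^4m_j)\in\ell^2$ by the lower bound on $|\mu_{1j}|$. Apply the Ingham–Haraux theorem to the frequencies $0$, $\pm1$ and $\pm\omega_j$ ($j\ge2$), with conjugate data at opposite frequencies. Taking the real part of the solution, we get a real $w\in L^2(T/2,T)$ with
$$
\int we^{it}dt=0,\qquad\int we^{i\omega_jt}dt=(1-\omega_j^2)m_j\quad(j\ge1).
$$
The first condition ensures that $v(t)=\int_{T/2}^t\sin(t-s)w(s)\,ds$ belongs to $E_+$. As $v''+v=w$, the others give $\int ve^{i\omega_jt}dt=m_j$. Hence $\Lambda v=\theta$.

Being a surjection between Hilbert spaces, $\Lambda$ has a bounded right inverse $R:Y\to E_+$. The smooth map $(\theta,\xi,\zeta)\mapsto PS(R\theta)\xi-P\zeta$ vanishes at $(0,\varphi_1,\varphi_1)$, and its $\theta$-derivative there is $\mathrm{Id}_Y$. The implicit function theorem gives $v=R\theta(\xi,\zeta)$ with the first two properties. Finally, Taylor's formula gives $S(v)\xi-\xi=\Lambda v+O(d^2)$, and $\langle\Lambda v,\varphi_K\rangle=0$. ∎

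## 3. The effect of a pulse

Let $p(s)=\sin s+\sin2s$. Its mean is zero. The mean of $(p'')^2p'$ is $3/2$, because $p'=\cos s+2\cos2s$ and
$$
(p'')^2=\tfrac{17}2+4\cos s-\tfrac12\cos2s-4\cos3s-8\cos4s .
$$

For a real envelope $\chi\in C_c^\infty(0,T/2)$ and $0<h<1$, define the pulse $u$ and the resulting state $\xi$ by
$$
y(t)=h^5\chi(t)\,p(t/h),\qquad u=y''',\qquad\xi=S(u)\varphi_1. \tag{6}
$$
In Sections 3 and 4, $\chi$ ranges over a fixed family that is bounded in every $C^m$ norm. The constants in $O(\cdot)$ may depend on this family, but not on $h$, $t$, the mode number $j$, or the member $\chi$. For functions of $x$, $O(\cdot)$ refers to the $L^2$ norm.

For $0\le k\le5$,
$$
y^{(k)}(t)=h^{5-k}\big(\chi(t)p^{(k)}(t/h)+O(h)\big). \tag{7}
$$
In particular $y,y',y'',u$ have orders $h^5,h^4,h^3,h^2$. Write
$$
\mathcal I[g]=\int_0^Tg(t)e^{i\omega_Kt}dt,\qquad\Gamma(\chi)=\tfrac32\,iC_K\,\mathcal I[\chi^3].
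$$

**Lemma 3.** *There is a constant $M$, depending only on $\mu$ and $K$, such that*
$$
\|u\|_{H^2}\le M\|\chi\|_{L^2}+O(h), \tag{8}
$$
$$
\big|h^{-10}\langle\xi,\varphi_K\rangle-\Gamma(\chi)\big|\le M\|\chi\|_{L^2}^2+O(h), \tag{9}
$$
$$
\langle\xi-\varphi_1,\varphi_j\rangle=O(j^2h^6)\qquad(j\ge1). \tag{10}
$$

*Proof.* Estimate (8) follows from (7).

Let $\psi$ solve (2) with $\psi(0)=\varphi_1$. Multiplication by $\mu$ is bounded on $X_2$, so $\psi\in C^1(\mathbb R;L^2)\cap C(\mathbb R;X_2)$. For $f,g$ in this class, self-adjointness gives the following identity, and the inequality follows by taking $g=f$:
$$
\frac d{dt}\langle f,g\rangle=i\langle f,Lg\rangle-i\langle Lf,g\rangle,\qquad\|f(t)\|\le\|f(s)\|+\int_s^t\|Lf\|\quad(s\le t). \tag{11}
$$

*Step 1: two explicit approximate solutions.* Let $D=2\mu'\partial_x+\mu''$, which is antisymmetric on $H^1_0$. Since $y'''=u$,
$$
e^{-iy''\mu}\,L\,e^{iy''\mu}=i\partial_t-\Omega+iy''D-(y'')^2W. \tag{12}
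$$
For $q\in\{1,K\}$, define the real functions
$$
a_q=(A-\lambda_q)(\mu\varphi_q)=-D\varphi_q,\qquad b_q=(A-\lambda_q)a_q,\qquad c_q=(A-\lambda_q)b_q .
$$
By (4), $a_q,b_q\in X_2$ and $c_q\in L^2$. Set
$$
f_q=\varphi_q+y'a_q-iyb_q,\qquad\Phi_q=e^{i(y''\mu-\omega_qt)}f_q .
$$
At $t=0$ and $t=T$ we have $\Phi_q=e^{-i\omega_qt}\varphi_q$. Also
$$
(i\partial_t-A+\lambda_q)f_q=iy''a_q+iyc_q,
$$
and the term $iy''a_q$ cancels against $iy''D\varphi_q$. Hence (12) gives $L\Phi_q=e^{i(y''\mu-\omega_qt)}g_q$, where
$$
g_q=iyc_q-(y'')^2W\varphi_q+iy''y'Da_q+y''yDb_q-(y'')^2y'Wa_q+O(h^{11}). \tag{13}
$$
The five displayed terms have orders $h^5,h^6,h^7,h^8,h^{10}$.

Let $w=\psi-\Phi_1$. By (13) and (11),
$$
\int_0^T\|L\Phi_q\|\le2\|c_q\|\,\|\chi\|_{L^2}h^5+O(h^6),\qquad\sup_{[0,T]}\|w\|\le\int_0^T\|L\Phi_1\|. \tag{14}
$$

*Step 2: proof of (10).* We have $(i\partial_t-\Omega)w=-L\Phi_1-u\mu w=-iyc_1+O(h^6)$. Duhamel's formula gives
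$$
\xi-\varphi_1=e^{i\Omega T}w(T)=-\int_0^Ty(t)e^{i\Omega t}c_1\,dt+O(h^6).
$$
Since $p$ has a bounded primitive, one integration by parts gives $\int ye^{i\omega_jt}dt=O(j^2h^6)$. This proves (10).

*Step 3: proof of (9).* Integrate the identity in (11) with $f=\psi$ and $g=\Phi_K$:
$$
\langle\xi,\varphi_K\rangle=i\int_0^T\langle\psi,L\Phi_K\rangle\,dt=i\,\mathcal I\big[\langle f_1,g_K\rangle\big]+i\int_0^T\langle w,L\Phi_K\rangle\,dt. \tag{15}
$$
The last integral is a product of two errors. By (14), its modulus is at most
$$
4\|c_1\|\,\|c_K\|\,\|\chi\|_{L^2}^2\,h^{10}+O(h^{11}). \tag{16}
$$

The other term is explicit. Using (13) and $\langle\varphi_1,Df\rangle=\langle a_1,f\rangle$ for $f\in H^1_0$, we find
$$
\begin{aligned}
\langle f_1,g_K\rangle={}&-iy\langle\varphi_1,c_K\rangle-(y'')^2\langle\varphi_1,W\varphi_K\rangle\\
&-iy''y'\langle a_1,a_K\rangle+y''y\langle a_1,b_K\rangle-iy'y\langle a_1,c_K\rangle-y^2\langle b_1,c_K\rangle\\
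&-(y'')^2y'\big(\langle a_1,W\varphi_K\rangle+\langle W\varphi_1,a_K\rangle\big)+O(h^{11}).
\end{aligned}
$$
Here $\langle\varphi_1,c_K\rangle=(\lambda_1-\lambda_K)^3\mu_{1K}=0$. Parseval's identity and $D\mu-\mu D=2W$ give
$$
\begin{aligned}
A_K^1&=\tfrac12\big(\langle a_1,\mu\varphi_K\rangle+\langle\mu\varphi_1,a_K\rangle\big)=\langle\varphi_1,W\varphi_K\rangle,\\
A_K^2&=\langle a_1,b_K\rangle+\tfrac{\omega_K}2\langle a_1,a_K\rangle,\\
C_K&=-\langle a_1,W\varphi_K\rangle-\langle W\varphi_1,a_K\rangle .
\end{aligned}
$$
Integration by parts in time gives
$$
\mathcal I[y''y']=-\tfrac{i\omega_K}2\mathcal I[(y')^2],\qquad
\mathcal I[y''y]=-\mathcal I[(y')^2]-\tfrac{\omega_K^2}2\mathcal I[y^2],\qquad
\mathcal I[y'y]=-\tfrac{i\omega_K}2\mathcal I[y^2].
$$
Therefore
$$
\mathcal I\big[\langle f_1,g_K\rangle\big]=\mathcal I\big[-A_K^1(y'')^2-A_K^2(y')^2-By^2+C_K(y'')^2y'\big]+O(h^{11}),
$$
where $B=\frac{\omega_K^2}2\langle a_1,b_K\rangle+\frac{\omega_K}2\langle a_1,c_K\rangle+\langle b_1,c_K\rangle$. (In fact $B=A_K^3$, but its value plays no role.)

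By hypothesis $A_K^1=A_K^2=0$. Moreover $|\mathcal I[y^2]|\le4h^{10}\|\chi\|_{L^2}^2$. Finally, $(p'')^2p'-\frac32$ has a bounded primitive, so (7) and one integration by parts give
$$
\mathcal I[(y'')^2y']=\tfrac32h^{10}\,\mathcal I[\chi^3]+O(h^{11}).
$$
Together with (15) and (16), this proves (9). ∎

## 4. Non-resonant pulses

We now turn the weak estimate (10) into an estimate in $X_{11}$. Call $h$ *non-resonant* if
$$
\operatorname{dist}(h\omega_j,\mathbb Z)\ge hj^{1/3}\qquad\text{for all }2\le j\le h^{-2/3}. \tag{17}
$$

**Lemma 4.** *There are arbitrarily small non-resonant $h$. For non-resonant $h$,*
$$
\|\xi-\varphi_1\|_{11}=O(h^{11/2}).
$$

*Proof. Step 1: existence.* Let $h$ range over $[r,2r]$, and fix $2\le j\le r^{-2/3}$. If $r\omega_j\le\frac14$, then $\operatorname{dist}(h\omega_j,\mathbb Z)=h\omega_j$, so the inequality in (17) holds.

Otherwise $h\omega_j$ sweeps an interval of length $\ell>\frac14$. The inequality can fail only within distance $\gamma=2r^{7/9}$ of $\mathbb Z$. These points occupy a length at most $2\gamma(\ell+1)\le10\gamma\ell$ of that interval. Summing over $j$, the proportion of excluded $h$ is at most $10\gamma r^{-2/3}=20r^{1/9}$. This is less than $1$ for small $r$.

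*Step 2: finite differences.* For $\sigma>0$, let $\Delta f=f(\cdot+\sigma)-f$. Suppose that, for some $\rho>0$,
$$
\|\Delta^ku\|_{L^1(\mathbb R)}=O(\rho^k)\qquad\text{for each }k\ge1. \tag{18}
$$
We claim that then
$$
|e^{-i\sigma\omega_j}-1|^m\,|\langle\xi,\varphi_j\rangle|=O(\rho^m)\qquad\text{for each }m\ge1, \tag{19}
$$
with constants depending only on $m$, $\mu$ and the constants in (18).

Indeed, apply $\Delta^m$ to (2). The discrete Leibniz rule gives
$$
L\Delta^m\psi=-\mu\sum_{k=1}^m\binom mk(\Delta^ku)\,(\Delta^{m-k}\psi)(\cdot+k\sigma).
$$
Since $\psi=\varphi_1$ for $t\le0$, we have $\Delta^m\psi=0$ for $t\le-m\sigma$. By (11), the numbers $N_m=\sup_t\|\Delta^m\psi(t)\|$ satisfy
$$
N_0=1,\qquad N_m\le\|\mu\|_{L^\infty}\sum_{k=1}^m\binom mk\|\Delta^ku\|_{L^1}N_{m-k}.
$$
By induction, $N_m=O(\rho^m)$. For $t\ge T$ we have $\Delta^m\psi(t)=(e^{-i\sigma\Omega}-1)^me^{-i\Omega t}\xi$, and (19) follows.

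*Step 3: choice of $\sigma$.* Fix $j\ge2$. We use the elementary inequality $\|\Delta^kf\|_{L^1}\le\sigma^k\|f^{(k)}\|_{L^1}$.

If $j\le h^{-2/3}$, take $\sigma=2\pi h$. In the formula
$$
u(t)=\sum_{l=0}^3\binom3lh^{2+l}\chi^{(l)}(t)\,p^{(3-l)}(t/h),
$$
the oscillating factors are $\sigma$-periodic, so $\Delta$ acts only on the factors $\chi^{(l)}$. Thus (18) holds with $\rho=h$. By (17), $|e^{-i\sigma\omega_j}-1|\ge4hj^{1/3}$. So (19) gives $\langle\xi,\varphi_j\rangle=O(j^{-m/3})$.

If $j>h^{-2/3}$, take $\sigma=\pi/\omega_j$, so that $|e^{-i\sigma\omega_j}-1|=2$. Since $u^{(k)}=O(h^{-k})$, (18) holds with $\rho=\sigma/h\le j^{-1/2}$. So (19) gives $\langle\xi,\varphi_j\rangle=O(j^{-m/2})$.

As $m$ is arbitrary, $\langle\xi-\varphi_1,\varphi_j\rangle=O(j^{-n})$ for every $n$, the case $j=1$ being trivial. Take a weighted geometric mean of this bound and (10). For $n$ large enough,
$$
|\langle\xi-\varphi_1,\varphi_j\rangle|=O\big((j^2h^6)^{11/12}j^{-n/12}\big)=O(h^{11/2}j^{-12}).
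$$
Multiplying by $j^{11}$ and summing the squares proves the lemma. ∎

## 5. Proof of the theorem

We may assume $\eta\le\eta_0$. Let $\mathbb D$ be the closed unit disc in $\mathbb C$.

**Choice of the envelopes.** Fix a real $\beta\in C_c^\infty(-1,1)$ with $\int\beta^3=1$. Put $t_1=T/6$, $t_2=T/3$ and
$$
\beta_k(t)=\varepsilon^{-1/3}\beta\Big(\frac{t-t_k}{\varepsilon}\Big),\qquad k=1,2.
$$
For small $\varepsilon$, these functions have disjoint supports in $(0,T/2)$. As $\varepsilon\to0$,
$$
\|\beta_k\|_{L^2}\to0,\qquad\Gamma(\beta_k)\to\tfrac32iC_Ke^{i\omega_Kt_k}.
$$
The limits of $\Gamma(\beta_1)$ and $\Gamma(\beta_2)$ form a real basis of $\mathbb C$, because $C_K\neq0$ and $0<\omega_K(t_2-t_1)<\pi$.

For small $\varepsilon$, every $z\in\mathbb D$ can therefore be written $z=s_1\Gamma(\beta_1)+s_2\Gamma(\beta_2)$. The real numbers $s_k$ depend linearly on $z$ and are bounded independently of $\varepsilon$. Using real cube roots, set
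$$
\chi_z=s_1^{1/3}\beta_1+s_2^{1/3}\beta_2 .
$$
Fix $\varepsilon$ so small that, for all $z\in\mathbb D$,
$$
\Gamma(\chi_z)=z,\qquad M\|\chi_z\|_{L^2}\le\eta/2,\qquad M\|\chi_z\|_{L^2}^2\le1/2. \tag{20}
$$
The family $(\chi_z)_{z\in\mathbb D}$ is bounded, and continuous in $z$, in every $C^m$ norm. So Lemmas 3 and 4 apply to it.

**Pulse and correction.** Let $h$ be small and non-resonant, and put $\delta=h^{11}$. Let $\psi_0$ and $\zeta$ be $L^2$-unit vectors within $\delta$ of $\varphi_1$ in $X_{11}$. All estimates below are uniform in $z$, $\psi_0$ and $\zeta$.

Let $u_z$ be the pulse (6) with envelope $\chi_z$, and let $\xi_z=S(u_z)\psi_0$. By (8) and (20), $\|u_z\|_{H^2}\le\eta/2+O(h)$. By Lemma 1, $\|\xi_z-S(u_z)\varphi_1\|_{11}=O(h^{11})$. Hence Lemma 4, (9) and (20) give
$$
\|\xi_z-\varphi_1\|_{11}=O(h^{11/2}),\qquad\big|h^{-10}\langle\xi_z,\varphi_K\rangle-z\big|\le\tfrac12+O(h).
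$$

Let $v_z=v(\xi_z,\zeta)$ be the correction from Lemma 2. Here $d=O(h^{11/2})$, so
$$
PS(v_z)\xi_z=P\zeta,\qquad\|v_z\|_{H^2}=O(h^{11/2}),\qquad\langle S(v_z)\xi_z-\xi_z,\varphi_K\rangle=O(h^{11}).
$$
Since also $|\langle\zeta,\varphi_K\rangle|\le h^{11}$, the continuous function
$$
F(z)=h^{-10}\langle S(v_z)\xi_z-\zeta,\varphi_K\rangle
$$
satisfies $|z-F(z)|\le\frac12+O(h)$ on $\mathbb D$.

**Conclusion.** Fix the non-resonant $h$, and with it $\delta$, so small that for all $z\in\mathbb D$:

* $|z-F(z)|\le1$;
* $\|u_z+v_z\|_{H^2}<\eta$;
* $\operatorname{Re}\langle S(v_z)\xi_z,\varphi_1\rangle$ and $\operatorname{Re}\langle\zeta,\varphi_1\rangle$ are positive.

By Brouwer's theorem, the map $z\mapsto z-F(z)$ has a fixed point in $\mathbb D$. At this point $F(z)=0$. The unit vectors $S(v_z)\xi_z$ and $\zeta$ then have the same image under $P$ and the same coefficient on $\varphi_K$. Their only remaining real coordinate is $\operatorname{Re}\langle\cdot,\varphi_1\rangle$. It is positive for both, so it is determined by the unit norm, and the two vectors are equal. By (3),
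$$
S(u_z+v_z)\psi_0=\zeta .
$$
The control $u=u_z+v_z\in H^2_0((0,T);\mathbb R)$ has all the required properties. ∎
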